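\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Short proofs on minimal eigenvalues]{Short proofs of Freitas's
theorems on minimal eigenvalues of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+\alpha F(\ka)$ act on a compact manifold, with the
average of $\ka$ prescribed. Freitas found the coupling $\alpha^{*}$
beyond which small perturbations of a constant $\ka$ can lower the
principal eigenvalue. We prove his theorem using only the Poincar\'e
inequality and the minimum of a quadratic polynomial. The argument
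also shows that below $\alpha^{*}$ the constant is a strict local
minimizer in the uniform norm.

On the circle, with $F(\ka)=\ka^{2}$, the sharp global lower bound for
every $\alpha$, including the part due to Exner, Harrell and Loss,
follows from one application of Parseval's identity. In higher
dimensions an explicit cut-off gives the infimum of every eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

How small can an eigenvalue of a Schr\"odinger operator be when the
potential obeys an integral constraint? Exner, Harrell and
Loss~\cite{ehl} asked this for $-d^{2}/ds^{2}+\alpha\ka^{2}$ on a
closed plane curve of given length, with curvature $\ka$. They showed
that the circle alone minimizes the principal eigenvalue when
$0<\alpha<1/4$, and the only property of $\ka$ that they used was the
value of its integral.

Freitas~\cite{f} took this property as the constraint. For the
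operator $H=-\Delta+\alpha F(\ka)$, $\alpha>0$, on a compact
$n$-manifold $M$, with eigenvalues
$\lambda_{0}(\ka)<\lambda_{1}(\ka)\leq\ldots$, he studied
\[
\Lambda_{j}(\alpha)=\inf_{\ka\in K}\lambda_{j}(\ka),
\]
where $K$ consists of the continuous real functions with average
$\ka_{0}$. His main theorem identifies the coupling $\alpha^{*}$ at
which the constant loses its stability along the lines
$\ka_{0}+\eps q$. He then showed that on the circle, with
$F(\ka)=\ka^{2}$, this is also the critical value $\alpha_{c}$ for
global minimality, and he computed $\Lambda_{0}$ there and all the
$\Lambda_{j}$ for $n\geq2$. We give short, mutually independent proofs
of these results, keeping the numbering of~\cite{f}.

The proof of the main theorem in~\cite{f} expands the eigenvalue and
the eigenfunction to second order by analytic perturbation theory, and
finds the sign of the resulting coefficient from an auxiliary spectral
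problem of order four. We instead remove the gradient from the
Rayleigh quotient by the Poincar\'e inequality and minimize what is
left point by point. No differential equation is solved, and nothing
has to be known about the dependence of the eigenfunction on $\ka$.
The estimate is uniform in the direction $q$, so it also answers, for
the uniform norm, the question on local minimality left open
in~\cite{f}. Lower bounds based on a spectral gap are classical.
Temple's inequality~\cite[Theorem~XIII.5]{rs}, combined with a bound
for the second eigenvalue of $H$, would give another route to local
minimality. The closest precedent that we know for our argument is
Veysseire's harmonic mean bound for the gap of the
Laplacian~\cite{ve}, where the Poincar\'e inequality plays a similar
part.

On the circle, the lower bound in~\cite{f} is quoted from~\cite{ehl},
where it is obtained by proving that a singular nonlinear functional
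has a minimizer and integrating the Euler equation. Dolbeault,
Esteban, Laptev and Loss later reproved the underlying inequality with
a nonlinear diffusion flow~\cite[Appendix~A]{dell}. We need neither
the functional nor the flow: we attach a phase to the eigenfunction
and expand in a Fourier series. This device is due to earlier authors.
Benguria and Loss~\cite[Section~3]{bl} used it to get a non-sharp
bound for closed curves at $\alpha=1$. The polar form and the Fourier
bound for the magnetic energy both appear in~\cite{dell}, where the
inequality of~\cite{ehl} is an input to magnetic estimates. Our
observation is that, read in the opposite direction, they prove the
sharp bound at once and for all $\alpha$.

For $n\geq2$ we concentrate the potential as in~\cite{f}, but use the
standard cut-off argument for the vanishing capacity of a point in
place of the theorem of Chavel and Feldman~\cite{cf} on manifolds with
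a small ball removed.

\section{Notation and the local result}

Throughout, $M$ is a smooth, compact, connected Riemannian manifold
without boundary, $\av{f}$ is the average of $f$ over $M$, and
$\alpha>0$. The eigenvalues of $-\Delta$ are
$0=\mu_{0}<\mu_{1}\leq\ldots$, with real orthogonal eigenfunctions
$v_{j}$ such that $\av{v_{j}^{2}}=1$. So that $H$ is defined for all
$\ka\in K$, we take $F:\RM\to\RM$ to be Borel and locally bounded. In
this section only its values near $\ka_{0}$ matter.

We use two basic facts. First, $\lambda_{0}(\ka)$ is the minimum of
$\av{|\nabla u|^{2}+\alpha F(\ka)u^{2}}/\av{u^{2}}$ over the nonzero
real $u\in H^{1}(M)$, and on passing to $|u|$ a minimizer may be taken
nonnegative. Second, the Poincar\'e inequality
$\av{|\nabla u|^{2}}\geq\mu_{1}\av{(u-\av{u})^{2}}$ holds, with
equality when $u-\av{u}$ is a multiple of $v_{1}$.

\begin{theorem}\label{local}
Let $F$ be twice differentiable at $\ka_{0}$, with
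$F'(\ka_{0})\neq0$, and put
\[
\alpha^{*}=\frac{\mu_{1}F''(\ka_{0})}{2F'(\ka_{0})^{2}}.
\]
\begin{enumerate}
\item[(i)] If $\alpha<\alpha^{*}$, there is $\delta>0$ such that
$\lambda_{0}(\ka)>\alpha F(\ka_{0})$ for every $\ka\in K$ with
$0<\|\ka-\ka_{0}\|_{\infty}<\delta$.
\item[(ii)] If $\alpha>\alpha^{*}$, then
$\lambda_{0}(\ka_{0}+\eps v_{1})<\alpha F(\ka_{0})$ for all
sufficiently small $\eps\neq0$.
\end{enumerate}
\end{theorem}

Theorem~1 of~\cite{f} follows by taking $\ka=\ka_{0}+\eps q$ in (i),
with $0<|\eps|<\delta/\|q\|_{\infty}$.

\begin{proof}
Write
\[
U(t)=\frac{\alpha}{\mu_{1}}\bigl[F(\ka_{0}+t)-F(\ka_{0})\bigr]
=at+bt^{2}+o(t^{2}),
\]
and note that $b/a^{2}=\alpha^{*}/\alpha$. Let $h=\ka-\ka_{0}$, so
that $\av{h}=0$. Then $[\lambda_{0}(\ka)-\alpha F(\ka_{0})]/\mu_{1}$
is the minimum of $Q(u)/\av{u^{2}}$, where
$Q(u)=\av{\mu_{1}^{-1}|\nabla u|^{2}+U(h)u^{2}}$. If $\av{u}=1$, the
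Poincar\'e inequality gives
\begin{equation}\label{poinc}
Q(u)\geq\av{(u-1)^{2}+U(h)u^{2}},
\end{equation}
with equality when $u-1$ is a multiple of $v_{1}$.

(i) Here $b>a^{2}$. Since $U/(1+U)=at+(b-a^{2})t^{2}+o(t^{2})$, there
is $\delta>0$ such that
\begin{equation}\label{tangent}
1+U(t)>0\quad\mbox{and}\quad\frac{U(t)}{1+U(t)}>at
\qquad\mbox{for }0<|t|<\delta.
\end{equation}
When $1+U>0$, the quadratic polynomial $y\mapsto(y-1)^{2}+Uy^{2}$ has
minimum $U/(1+U)$. Taking for $u$ a nonnegative minimizer, scaled so
that $\av{u}=1$, we get
\[
Q(u)\geq\av{\frac{U(h)}{1+U(h)}}>a\av{h}=0,
\]
where the second inequality is strict because $h$ is continuous and
not identically zero.

(ii) Here $b<a^{2}$. For $h=\eps v_{1}$ and $u=1-ah$ equality holds
in~(\ref{poinc}), and so
\[
Q(u)=\av{a^{2}h^{2}+(ah+bh^{2})(1-ah)^{2}}+o(\eps^{2})
=(b-a^{2})\eps^{2}+o(\eps^{2}).
\]
This is negative for small $\eps\neq0$.
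\end{proof}

The direction $v_{1}$ in (ii) is the one chosen in~\cite{f}.

\begin{remark}
Any $\delta$ satisfying~(\ref{tangent}) will do in (i). For
$F(\ka)=\ka^{2}$ we have exactly $U=at+bt^{2}$, with $a=2\ka_{0}b$. If
$b>a^{2}$, then $1+U$ is everywhere positive, and
$U-at(1+U)=t^{2}(b-a^{2}-abt)$. Hence one may take
$\delta=2|\ka_{0}|(\alpha^{*}/\alpha-1)$, in any dimension.
\end{remark}

\section{The one-dimensional problem}

Let now $M=\RM/L\ZM$, $F(\ka)=\ka^{2}$ and $\ka_{0}\neq0$. With
$\omega=2\pi/L$ we have $\mu_{1}=\omega^{2}$ and
$\alpha^{*}=\mu_{1}/(4\ka_{0}^{2})$.

\begin{theorem}\label{circle}
For every $\alpha>0$,
\[
\Lambda_{0}(\alpha)=\min\{\alpha\ka_{0}^{2},\,\mu_{1}/4\}.
\]
Thus the constant is a global minimizer if and only if
$\alpha\leq\alpha^{*}$, that is, $\alpha_{c}=\alpha^{*}$. It is the
only minimizer if $\alpha<\alpha^{*}$, and there is no minimizer if
$\alpha>\alpha^{*}$.
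\end{theorem}

\begin{proof}
Given $\ka\in K$, let $u\geq0$ be the principal eigenfunction with
$\av{u^{2}}=1$. It is positive, since a nontrivial solution of
$u''=(\alpha\ka^{2}-\lambda_{0})u$ has no double zero. Put
$\beta=\min\{\alpha,\alpha^{*}\}$ and $\tau=\sqrt{\beta}\,\ka_{0}$, so
that $|\tau|\leq\omega/2$, and define
\[
\theta(s)=\sqrt{\beta}\int_{0}^{s}(\ka(x)-\ka_{0})\,dx,\qquad
\psi=ue^{i\theta}.
\]
The constraint on $\ka$ says that $\theta$ has period $L$. Hence
$\psi=\sum_{k\in\ZM}c_{k}e^{ik\omega s}$ with $\sum|c_{k}|^{2}=1$.
Now $\psi'+i\tau\psi=(u'+i\sqrt{\beta}\,\ka u)e^{i\theta}$ has squared
modulus $(u')^{2}+\beta\ka^{2}u^{2}$, and Parseval's identity gives
\begin{equation}\label{pars}
\lambda_{0}(\ka)=\sum_{k\in\ZM}(k\omega+\tau)^{2}|c_{k}|^{2}
+(\alpha-\beta)\av{\ka^{2}u^{2}}.
\end{equation}
As $|k\omega+\tau|\geq|\tau|$ for all $k$, we conclude that
$\lambda_{0}(\ka)\geq\tau^{2}=\min\{\alpha\ka_{0}^{2},\mu_{1}/4\}$.

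If $\alpha>\alpha^{*}$, the last term in~(\ref{pars}) is positive and
the inequality is strict. If $\alpha<\alpha^{*}$, then
$|k\omega+\tau|>|\tau|$ for $k\neq0$, so equality forces $\psi$ to be
constant. Then $\theta$ is constant and $\ka\equiv\ka_{0}$.

For the upper bounds, the constant gives
$\Lambda_{0}\leq\alpha\ka_{0}^{2}$. To reach $\mu_{1}/4$ we
concentrate $\ka$, as in~\cite{f}. Let $\ka\in K$ be the tent function
supported in $[0,\delta]$, so that $|\ka|\leq2|\ka_{0}|L/\delta$, and
use the test function $w(s)=\sqrt{2}\sin(\pi s/L)$, $0\leq s\leq L$.
We have $\av{w^{2}}=1$ and $\av{(w')^{2}}=\mu_{1}/4$, while $|\ka w|$
is at most $2\sqrt{2}\pi|\ka_{0}|$ and vanishes outside $[0,\delta]$.
Therefore $\lambda_{0}(\ka)\leq\mu_{1}/4+O(\delta)$ as $\delta\to0$.
\end{proof}

The bound of~\cite{f} for Hill's equation follows.

\begin{corollary}\label{hill}
Let $V\in L^{1}(\RM/L\ZM)$ be real, with finite essential infimum
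$V_{m}$, and let $I=\av{(V-V_{m})^{1/2}}$. The lowest periodic
eigenvalue of $-d^{2}/ds^{2}+V$ satisfies
\[
\lambda_{0}\geq V_{m}+\min\{I^{2},\,\pi^{2}/L^{2}\}.
\]
When $I<\pi/L$, equality holds exactly for constant $V$.
\end{corollary}

\begin{proof}
If $I=0$, then $V$ is constant and $\lambda_{0}=V_{m}$. Otherwise take
$\alpha=1$, $\ka=(V-V_{m})^{1/2}$ and $\ka_{0}=I$. Since
$\ka\in L^{2}$, the functions $\theta$ and $\psi$ belong to $H^{1}$,
and so~(\ref{pars}) and the discussion of equality apply unchanged.
\end{proof}

\begin{remark}
The arXiv version of~\cite{f} has the misprint $\pi^{2}/L$ for
$\pi^{2}/L^{2}$ in this bound.
\end{remark}

\section{Dimension two and higher}

When $n\geq2$, a test function can be made to vanish near a point at
arbitrarily small cost in energy. The constraint can then be met by
changing $\ka$ only where the test function is zero.

\begin{theorem}\label{high}
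If $n\geq2$, then $\Lambda_{j}(\alpha)=\mu_{j}+\alpha\inf F$ for all
$\alpha>0$ and $j\geq0$.
\end{theorem}

\begin{proof}
The lower bound is immediate from the min--max principle. For the
upper bound, fix $t\in\RM$, $x_{0}\in M$ and $R\in(0,1]$ smaller than
the injectivity radius. Let $r=\min\{d(\cdot,x_{0}),R\}$ and, for
$0<p<1$,
\[
\chi_{p}=\max\{r^{p}-p,\,0\}.
\]
This Lipschitz function takes values in $[0,1]$, vanishes near
$x_{0}$, and tends to $1$ at every other point as $p\to0$. In polar
coordinates, since $n\geq2$,
\[
\av{|\nabla\chi_{p}|^{2}}\leq Cp^{2}\int_{0}^{1}r^{2p-2}r^{n-1}dr
\leq\frac{Cp}{2},
\]
with $C$ independent of $p$. Hence $\chi_{p}v_{i}\to v_{i}$ in
$H^{1}(M)$ for each $i$. For small $p$, the functions
$\chi_{p}v_{0},\ldots,\chi_{p}v_{j}$ therefore span a space of
dimension $j+1$ on which
$\av{|\nabla u|^{2}}\leq(\mu_{j}+o(1))\av{u^{2}}$.

Choose a continuous $\rho\geq0$ with $\av{\rho}=1$, supported where
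$\chi_{p}=0$, and set $\ka=t+(\ka_{0}-t)\rho$. Then $\ka\in K$, and
$F(\ka)u^{2}=F(t)u^{2}$ for every $u$ in this space. By min--max,
$\lambda_{j}(\ka)\leq\mu_{j}+\alpha F(t)+o(1)$. Let $p\to0$ and take
the infimum over $t$.
\end{proof}

Theorem~4 of~\cite{f} is the case $\inf F=F(0)$. The value is
misprinted as $\mu_{j}-F(0)$ in the arXiv version, whose proof
normalizes $F(0)$ to zero.

\begin{remark}
Suppose that $F$ is continuous at $\ka_{0}$ and that
$F(\ka_{0})>m=\inf F>-\infty$. Then the infimum is not attained.
Indeed, every $\ka\in K$ takes the value $\ka_{0}$, so
$W=\alpha(F(\ka)-m)\geq0$ is positive on a nonempty open set. In the
span of the first $j+1$ eigenfunctions of $H$ choose $u$ orthogonal to
$v_{0},\ldots,v_{j-1}$, with $\av{u^{2}}=1$. Then
\[
\mu_{j}\leq\av{|\nabla u|^{2}}\leq\av{|\nabla u|^{2}+Wu^{2}}
\leq\lambda_{j}(\ka)-\alpha m.
\]
Equality throughout would make $u$ an eigenfunction of $-\Delta$
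vanishing on a nonempty open set. By unique continuation~\cite{ar},
there is no such eigenfunction on a connected manifold.
\end{remark}

\section{Concluding remarks}

The choice of norm in Theorem~\ref{local}(i) matters. If $n\geq2$ and
$F'(\ka_{0})\neq0$, there are values $t$ arbitrarily close to
$\ka_{0}$ with $F(t)<F(\ka_{0})$. For small $p$, the function $\ka$
built in the proof of Theorem~\ref{high} then satisfies
$\lambda_{0}(\ka)<\alpha F(\ka_{0})$ and
$\av{|\ka-\ka_{0}|}\leq2|t-\ka_{0}|$. So in this case the constant is
not a local minimizer in $L^{1}$ for any $\alpha>0$.

Theorem~\ref{circle}, like its counterpart in~\cite{f}, constrains
only the average of $\ka$. Requiring $\ka$ to be the curvature of a
closed curve gives a different problem once $\alpha>1/4$. The case
$\alpha=1$ of that problem is the ovals conjecture of~\cite{bl}, a
proof of which is given in the recent preprint~\cite{su}.

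\begin{thebibliography}{DELL}

\bibitem[A]{ar} N. Aronszajn, A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities
of second order, \emph{J. Math. Pures Appl.} (9) \textbf{36} (1957),
235--249.

\bibitem[BL]{bl} R. D. Benguria and M. Loss, Connection between the
Lieb--Thirring conjecture for Schr\"odinger operators and an
isoperimetric problem for ovals on the plane, \emph{Contemp. Math.}
\textbf{362} (2004), 53--61; arXiv:math-ph/0402048.

\bibitem[CF]{cf} I. Chavel and E. A. Feldman, Spectra of domains in
compact manifolds, \emph{J. Funct. Anal.} \textbf{30} (1978),
198--222.

\bibitem[DELL]{dell} J. Dolbeault, M. J. Esteban, A. Laptev and
M. Loss, Magnetic rings, \emph{J. Math. Phys.} \textbf{59} (2018),
051504; arXiv:1801.03810.

\bibitem[EHL]{ehl} P. Exner, E. M. Harrell and M. Loss, Optimal
eigenvalues for some Laplacians and Schr\"odinger operators depending
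on curvature, \emph{Oper. Theory Adv. Appl.} \textbf{108} (1999),
47--58; arXiv:math-ph/9901022.

\bibitem[F]{f} P. Freitas, On minimal eigenvalues of Schr\"odinger
operators on manifolds, \emph{Comm. Math. Phys.} \textbf{217} (2001),
375--382; arXiv:math-ph/0007029.

\bibitem[RS]{rs} M. Reed and B. Simon, \emph{Methods of Modern
Mathematical Physics IV: Analysis of Operators}, Academic Press, New
York, 1978.

\bibitem[S]{su} D. Suragan, A proof of the ovals conjecture, preprint
(2026), arXiv:2611.31665.

\bibitem[V]{ve} L. Veysseire, A harmonic mean bound for the spectral
gap of the Laplacian on Riemannian manifolds, \emph{C. R. Math. Acad.
Sci. Paris} \textbf{348} (2010), 1319--1322.

\end{thebibliography}

\end{document}
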